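\documentclass[11pt,a4paper]{article}
\usepackage[body={16.5cm,25cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dpp}{\frac{d^dp}{(2\pi)^d}}

\title{Exactly solved lattice models with positive Boltzmann weights\\ in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a solution of the tetrahedron equation, and of the $d$-simplex equation for every $d$, with strictly positive Boltzmann weights. The spins are real. The weights are Gaussian and depend on a mass $m$ and on an arbitrary vector for each rapidity plane. We solve the model on the cubic lattice and on lattices formed by intersecting planes, including quasicrystals. The free energy is a sum of explicit contributions of single cubes, and each two-point function is an explicit integral involving only the planes between the two points. In three dimensions the layer-to-layer transfer matrices form a three-parameter commuting family, the free energy has the singularity $m^3$, and critical correlations decay isotropically as $1/4\pi r$.
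\end{abstract}

\section{Introduction}

The tetrahedron equation \cite{Zam} and the higher $d$-simplex equations \cite{BS} say that the partition function of a lattice formed by intersecting planes does not change when a plane is moved. In two dimensions this property, Baxter's $Z$-invariance \cite{Bax78}, leads to local formulas for free energies and correlations of physical models. The equations were introduced in the hope of doing the same in higher dimensions.

Zamolodchikov's solution was proved by Baxter, who also calculated its free energy \cite{Bax83}. It was followed by the $N$-state model \cite{BB92}, the $q$-oscillator model \cite{BSer} and, recently, by further models built from quantum dilogarithms \cite{BKMS,Yagi}. Their weights are negative or complex, so they do not define probability measures.

Mangazeev, Bazhanov and Sergeev \cite{MBS} found a solution with non-negative weights, from which a stochastic solution of a dynamical tetrahedron equation was derived in \cite{ABB}. The weights of \cite{MBS} grow like the exponential of a quadratic form in the spins, and a non-local damping factor had to be inserted in the partition function. Convergence of the full sum was left open, and no free energy was obtained. The aim behind that work was a positive three-dimensional model whose thermodynamics can be solved.

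Here we give such a model, in every dimension $d\ge2$. It needs no damping factor and carries genuine spectral parameters. We prove that it has a thermodynamic limit, and we compute its free energy, its correlation functions and, for $d=3$, the whole spectrum of its transfer matrices. As far as we know, this is the first positive solution of the tetrahedron equation that does not split into planar models and for which these quantities are known. The formulas extend to all dimensions the local formulas for the determinant and Green function of isoradial Laplacians, found by Kenyon \cite{Ken} and, in a massive version, in \cite{BdTR}.

The model is Gaussian. We do not obtain an interacting positive model, or one with finitely many states, and those problems remain open.

Several ingredients have a history. The action is the box scheme of numerical analysis \cite{Kel}. The fact that midpoint finite elements of any thickness preserve the half-space impedance \cite{GL} is an antecedent of Sect.~5. For $d=2$, $m=0$ and rhombic tiles the action is that of \cite{Duf}, and Gaussian integrals invariant under moves of a surface were studied in \cite{KN}. The functions of Sect.~3.2 are multidimensional versions of the discrete exponentials of \cite{Ken} and of the Takenaka--Malmquist system. In three dimensions, Bazhanov and Baxter \cite{BB93} found a free boson model whose weights contain oscillating Fourier kernels, and Sergeev \cite{Ser} found a regime of the classical equations in which the action has a minimum. Linear solutions of all simplex equations were given in \cite{DK}.

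Sect.~2 contains the weights and the proof of the simplex equations. Correlation functions are found in Sect.~3, the free energy in Sect.~4 and the transfer matrices in Sect.~5.

\section{A positive solution to the simplex equations}

\subsection{Boltzmann weights}

Fix $d\ge2$ and $m\ge0$. Let $e_1,\dots,e_d$ be a basis of Euclidean space $\RR^d$, with dual basis $e_a^*$, and put $V=|\det(e_1,\dots,e_d)|$. Place real spins $u_\eps$, $\eps\in\{\pm1\}^d$, at the corners $\frac12\sum_a\eps_ae_a$ of the parallelotope spanned by the $e_a$. We call it a cube. Define the mean $[u]$ and the gradient $\nabla u\in\RR^d$ by
\begin{equation}\label{mean}
[u]=2^{-d}\sum_\eps u_\eps,\qquad e_a\cdot\nabla u=2^{1-d}\sum_\eps\eps_a u_\eps .
\end{equation}
The Boltzmann weight of the cube is
\begin{equation}\label{W}
W(u)=\exp\Big\{-\frac V2\Big(|\nabla u|^2+m^2[u]^2\Big)\Big\}>0 .
\end{equation}
The vectors $e_a$ are the spectral parameters. Reversing $e_a$ together with $\eps_a$ does not change $W$.

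\subsection{The tetrahedron equation and its higher analogues}

Take vectors $e_0,\dots,e_d$, any $d$ of which are independent. Let $V_i$ and $W_i$ be the volume and the weight of the cube spanned by the $e_j$ with $j\ne i$. By Cramer's rule we may reverse some of the vectors so that
\begin{equation}\label{dep}
V_0e_0+\dots+V_de_d=0 .
\end{equation}
Place spins $u_\eps$ at the corners of the $(d+1)$-cube $\{\pm1\}^{d+1}$, and let $F_i^\pm$ be its facet $\eps_i=\pm1$. Write $u_\pm$ for the spins at $\pm(1,\dots,1)$. The facets $F_i^-$ share the spin $u_-$ and do not contain $u_+$, and conversely for the $F_i^+$.

The $d$-simplex equation, in interaction-round-a-cube form, is
\begin{equation}\label{TE}
\int_\RR du_-\prod_{i=0}^d W_i\big(u|_{F_i^-}\big)=\int_\RR du_+\prod_{i=0}^d W_i\big(u|_{F_i^+}\big).
\end{equation}
For $d=3$ it compares the two dissections of a rhombic dodecahedron into four cubes, with fourteen fixed boundary spins. This is the tetrahedron equation of \cite{BS,Bax83}.

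\begin{theorem}\label{t1}
For all such vectors, all $m\ge0$ and all boundary spins, both integrals in \eqref{TE} converge and are equal.
\end{theorem}

\begin{proof}
The integration variable enters each gradient with a non-zero coefficient, so the integrals converge. Put
\[
c=2^{-d-1}\sum_\eps u_\eps,\qquad c_i=2^{-d}\sum_\eps\eps_iu_\eps,\qquad c_{ij}=c_{ji}=2^{1-d}\sum_\eps\eps_i\eps_ju_\eps .
\]
On $F_i^\pm$ we have $[u]=c\pm\frac12c_i$ and $e_j\cdot\nabla u=c_j\pm\frac12c_{ij}$ for $j\neq i$. Relate the two integration variables by
\begin{equation}\label{flip}
\sum_iV_ic_i=0 .
\end{equation}
The coefficients of $u_+$ and $u_-$ in \eqref{flip} are opposite and non-zero. Hence $u_+-u_-$ is a function of the boundary spins, and $du_+=du_-$. It suffices to show that the integrands agree under \eqref{flip}.

By \eqref{dep} and \eqref{flip} there is a vector $\xi$ with $\xi\cdot e_j=c_j$ for all $j$. Define $\eta_i$ by $\eta_i\cdot e_j=c_{ij}$ for $j\ne i$. Then $\nabla u=\xi\pm\frac12\eta_i$ on $F_i^\pm$. For every $k$, \eqref{dep} gives
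\[
e_k\cdot\sum_iV_i\eta_i=\sum_{i\ne k}V_ic_{ik}-\eta_k\cdot\sum_{j\ne k}V_je_j=0,
\]
so $\sum_iV_i\eta_i=0$. The logarithms of the two integrands differ by
$\sum_iV_i(\xi\cdot\eta_i+m^2c\,c_i)=0$.
\end{proof}

The same proof works for vector-valued spins and any positive definite quadratic form in $([u],\nabla u)$.

\subsection{Finitely many states}

The vertex weights $R_{n_1n_2n_3}^{n_1'n_2'n_3'}$ of \cite{MBS} are positive when
\begin{equation}\label{cons}
n_1+n_2=n_1'+n_2',\qquad n_2+n_3=n_2'+n_3',
\end{equation}
and vanish otherwise. No choice of weights with this pattern works for finitely many states.

\begin{proposition}
Let the spins take the values $0,\dots,J$, with $1\le J<\infty$. Four matrices with the above pattern, equal or not, cannot satisfy $R_{123}R_{145}R_{246}R_{356}=R_{356}R_{246}R_{145}R_{123}$.
\end{proposition}

\begin{proof}
Take lower indices $(1,0,J,0,1,0)$ and upper indices $(0,1,J,0,0,1)$. The left side contains the positive term
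$R_{1,0,J}^{0,1,J-1}R_{001}^{001}R_{100}^{100}R_{J-1,1,0}^{J,0,1}$.
On the right, $R_{356}$ must leave $(J,1,0)$ unchanged, because $n_3\le J$. Then $R_{246}$ acts on $(0,0,0)$, so the last spin stays $0$ and the right side vanishes.
\end{proof}

\section{Properties of the model}

\subsection{Lattices of planes}

Consider a locally finite set of hyperplanes $\{y\in\RR^d:e_\alpha\cdot y=c_\alpha\}$. We assume that
\begin{enumerate}
\item[(i)] the vectors $e_\alpha$ take finitely many values;
\item[(ii)] planes through a common point have linearly independent vectors;
\item[(iii)] all cells cut out by the planes are bounded.
\end{enumerate}
Assign a spin $u_x$ to each cell $x$. A vertex $y_C$ of the arrangement lies on $d$ planes and touches $2^d$ cells. These cells are the corners of a cube $C$, and we give it the weight \eqref{W} built from the vectors of those planes. By (i) there are finitely many shapes of cubes, and each cell is a corner of a bounded number of them.

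This is de Bruijn's dual construction \cite{dB}. For $d=3$, three equally spaced families of planes give the cubic lattice, and six suitable families give the icosahedral quasicrystal. Moving a plane across a vertex is the move \eqref{TE}.

Let $\sigma_\alpha\in\{-,0,+\}$ be the sign of $e_\alpha\cdot y-c_\alpha$. Orient the planes so that all signs are negative in one fixed cell. The position of a spin is $r_x=\sum_{\sigma_\alpha(x)=+}e_\alpha$, and $r_C$ denotes the centre of the cube $C$.

For a finite set $\Lambda$ of cells put $u=0$ outside $\Lambda$, and define
\begin{equation}\label{Z}
S(u)=\frac12\sum_CV_C\Big(|\nabla_Cu|^2+m^2[u]_C^2\Big),\qquad Z_\Lambda=\int_{\RR^\Lambda}e^{-S(u)}\,du .
\end{equation}
The observables are the means $[u]_C$ and the gradients $\nabla_Cu$.

We first recover the spins from their means. Write $(Au)_C=2^d[u]_C$. Choose a linear function $\ell$ that is not constant on any edge of the arrangement. Of the $2^d$ orthants bounded by the planes through $y_C$, exactly one, $O_C$, satisfies $\ell\ge\ell(y_C)$. Let $g_C(x)=0$ for cells outside $O_C$. Inside $O_C$ let $g_C=\pm1$, with $+1$ at the apex and opposite signs on adjacent cells.

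\begin{lemma}\label{inv}
We have $(Ag_C)_{C'}=\delta_{CC'}$. Every finitely supported $u$ satisfies $u=\sum_C(Au)_C\,g_C$.
\end{lemma}

\begin{proof}
If $C'\neq C$, some plane through $y_{C'}$ is not a wall of $O_C$. Crossing it pairs off the corners of $C'$, and $g_C$ takes opposite values on each pair. This proves the first claim.

Hence $w=u-\sum_C(Au)_Cg_C$ satisfies $Aw=0$. Its support lies in finitely many cells and orthants $O_C$. If $w\ne0$, some vertex $y_C$ therefore minimizes $\ell$ over the support. Exactly one corner of that cube lies in the support, so $(Aw)_C\ne0$, a contradiction.
\end{proof}

\subsection{Plane waves}

For $p\in\RR^d$ put $s_\alpha=p\cdot e_\alpha$ and
\begin{equation}\label{waves}
E_x(p)=\prod_{\sigma_\alpha(x)=+}\frac{2+\ii s_\alpha}{2-\ii s_\alpha},\qquad
\phi_C(p)=\prod_{\sigma_\alpha(y_C)=+}\frac{2+\ii s_\alpha}{2-\ii s_\alpha}\ \prod_{\sigma_\alpha(y_C)=0}\frac{2}{2-\ii s_\alpha}.
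\end{equation}
Substitution in \eqref{mean} gives
\begin{equation}\label{wave2}
[E]_C=\phi_C,\qquad \nabla_CE=\ii p\,\phi_C .
\end{equation}
If $x$ is a corner of $C$, and $f_1,\dots,f_d$ are the edge vectors of $C$ pointing away from $x$, then
\begin{equation}\label{corner}
\phi_C=E_x\prod_{j=1}^d\frac{2}{2-\ii p\cdot f_j}.
\end{equation}
We write $(f,g)=\int f\,\overline g\;d^dp/(2\pi)^d$.

\begin{lemma}\label{orth}
$(\phi_C,\phi_{C'})=\delta_{CC'}/V_C$.
\end{lemma}

\begin{proof}
For $C=C'$ use the $s_\alpha$ as coordinates and $\int 4(4+s^2)^{-1}ds=2\pi$.

For $C\ne C'$ put $v=y_C-y_{C'}$ and $F(p)=\phi_C(p)\phi_{C'}(-p)$. For real $p$ this is the integrand. It has one factor for each plane. Let $\sigma,\sigma'$ be the signs of that plane at $y_C,y_{C'}$.

If $\sigma=\sigma'\neq0$ the factor is $1$. If $\sigma=\sigma'=0$ it is $4/(4+s^2)$, and $e_\alpha\cdot v=0$. If $\sigma>\sigma'$, then $e_\alpha\cdot v>0$, and the factor is
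\begin{equation}\label{factors}
\frac{2+\ii s}{2-\ii s}\quad\text{for }(\sigma,\sigma')=(+,-),\qquad \frac2{2-\ii s}\quad\text{for }(+,0)\text{ and }(0,-).
\end{equation}
If $\sigma<\sigma'$, the same holds with $e_\alpha$ and $s$ negated.

Thus $F(p+tv)$ is holomorphic in $\operatorname{Im}t\ge0$. It is $O(t^{-2})$, since each of the two vertices lies on a plane that misses the other. Its integral over real $t$ vanishes, and Fubini's theorem completes the proof.
\end{proof}

For finitely supported $u$, real or complex, define
\begin{equation}\label{J}
\widehat u(p)=\sum_CV_C\,[u]_C\,\phi_C(p).
\end{equation}

\begin{lemma}\label{grad}
$-\ii p\,\widehat u=\sum_CV_C\,(\nabla_Cu)\,\phi_C$.
\end{lemma}

\begin{proof}
By linearity take $u=\delta_x$. For a cube with corner $x$ we have $[u]_C=2^{-d}$ and $\nabla_Cu=-2^{1-d}\sum_jf_j^*$. Using \eqref{corner} and $p=\sum_j(p\cdot f_j)f_j^*$,
\[
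\sum_CV_C\big(\nabla_Cu+\ii p[u]_C\big)\phi_C=-E_x\sum_{C\ni x}\ \sum_{j=1}^d\frac{V_Cf_j^*}{\prod_{k\ne j}(2-\ii p\cdot f_k)} .
\]
A pair $(C,j)$ is an edge of the cell $x$ together with one of its endpoints $y_C$. The $f_k$ with $k\neq j$ are the outer normals of $x$ along this edge. The vector $V_Cf_j^*$ points along the edge, out through $y_C$, and its length is the $(d-1)$-volume spanned by those $f_k$. The terms from the two endpoints therefore cancel.
\end{proof}

Lemmas \ref{orth} and \ref{grad} give the basic identity
\begin{equation}\label{iso}
2S(u)=\int(p^2+m^2)\,|\widehat u(p)|^2\dpp ,
\end{equation}
where for complex $u$ the squares in $S$ are absolute squares. If $S(u)=0$, then $\widehat u=0$, so $Au=0$, and $u=0$ by Lemma \ref{inv}. Hence $Z_\Lambda$ is finite for every $m\ge0$.

\begin{lemma}\label{dense}
The functions $\widehat u$ are dense in $L^2\big((p^2+m^2)\,d^dp\big)$.
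\end{lemma}

\begin{proof}
Since $S(u)\le\mathrm{const}\sum_x|u_x|^2$, the map $u\mapsto\widehat u$ extends continuously from $\ell^2$ to $L^2((1+p^2)\,d^dp)$. Formula \eqref{J} and Lemma \ref{grad} remain valid on $\ell^2$.

Let $g$ be bounded with compact support, and put $u_x=(g,E_x)$. By \eqref{corner}, $u_x=(g\pi,\phi_C)$, where $C\ni x$ and $\pi$ belongs to a finite set of polynomials. Bessel's inequality gives $u\in\ell^2$. By \eqref{wave2}, $[u]_C=(g,\phi_C)$ and $\nabla_Cu=(-\ii pg,\phi_C)$. If $P$ is the orthogonal projection onto the closed span of the $\phi_C$, it follows that
\[
\widehat u=Pg,\qquad p_\mu\,Pg=P(p_\mu g).
\]

Suppose $g$ is supported in a box $|p_\mu-a_\mu|\le h_\mu$. Iterating the last identity gives
$\|((p_\mu-a_\mu)/h_\mu)^kPg\|\le\|g\|$ for all $k$, so $Pg$ is supported in the same box. Being self-adjoint, $P$ commutes with the indicators of boxes, and hence with multiplication by every bounded function $\chi$. Its range then contains all $\chi\phi_C$. These are dense because $\phi_C$ has no real zeros, so $P=1$.

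Thus $g=\widehat u$ with $u\in\ell^2$. Such $g$ are dense, and $u$ can be approximated by its truncations.
\end{proof}

\subsection{Correlation functions}

\begin{theorem}\label{t2}
Let $m>0$, or let $m=0$ and $d\ge3$. As $\Lambda$ increases to the whole lattice, the variables $[u]_C$ and $\nabla_Cu$ converge jointly in law to a centred Gaussian field with
\begin{equation}\label{G}
\big\langle[u]_C\,[u]_{C'}\big\rangle=\int\frac{\phi_C(p)\,\phi_{C'}(-p)}{p^2+m^2}\dpp .
\end{equation}
Correlations of gradients are obtained by replacing $\phi_C(p)$ with $\ii p\,\phi_C(p)$. Each variance in finite volume is at most its limiting value.
\end{theorem}

\begin{proof}
Let $X(u)=\sum_C(a_C[u]_C+b_C\cdot\nabla_Cu)$ be a finite real combination. By Lemmas \ref{orth} and \ref{grad}, $X(u)=(\widehat u,f)$ with $f=\sum_C(a_C+\ii p\cdot b_C)\phi_C$. Its variance in $\Lambda$ is the supremum of $|X(u)|^2/2S(u)$ over non-zero $u$ supported in $\Lambda$. By \eqref{iso} and Lemma \ref{dense}, this increases to
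\[
\int\frac{|f|^2}{p^2+m^2}\dpp ,
\]
which is finite under the stated assumptions. Polarization gives the covariances.
\end{proof}

All planes that miss the segment from $y_C$ to $y_{C'}$ cancel from \eqref{G}. The remaining ones enter only through their vectors, and their order is irrelevant.

For $C\neq C'$ we can close the contour as in Lemma \ref{orth}. With $n=v/|v|$ and $\omega=\sqrt{k^2+m^2}$ this gives an integral over the mass shell,
\begin{equation}\label{shell}
\big\langle[u]_C\,[u]_{C'}\big\rangle=\int_{k\perp n}\frac{d^{d-1}k}{(2\pi)^{d-1}}\,\frac{F(k+\ii\omega n)}{2\omega},
\end{equation}
which is the analogue of Kenyon's contour integral.

\subsection{Asymptotic behaviour}

\begin{theorem}\label{t3}
Let $d=3$ and $m=0$, and let the planes form finitely many equally spaced parallel families. Then, uniformly in the direction of $r=r_C-r_{C'}$,
\[
\big\langle[u]_C\,[u]_{C'}\big\rangle=\frac1{4\pi|r|}+O\big(|r|^{-3}\big).
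\]
\end{theorem}

\begin{proof}
Let $R=|v|$ be large and put $p=k+\ii|k|n$. Below, $c$ and $K$ denote positive constants that depend only on the lattice.

The segment meets $O(R)$ planes. At least $cR$ of them separate its endpoints and satisfy $|e_\alpha\cdot n|\ge c$. Hence $cR\le n\cdot r\le|r|\le KR$. All factors of $F(p)$ have modulus at most $1$, and
\[
\Big|\frac{2+\ii s}{2-\ii s}\Big|^2=1-\frac{8\operatorname{Im}s}{|2-\ii s|^2}.
\]
So these $cR$ planes contribute at most $\exp(-cR|k|/(1+|k|^2))$.

A plane through $y_C$ or $y_{C'}$ contributes at most $K/(1+|s_\alpha|)$, and this bound is squared if the plane contains both points. Since $p\cdot p=0$, the vector $p$ is not a complex multiple of a real vector. By compactness, two of the three planes at each vertex have $|s_\alpha|\ge c|k|$. Therefore
\[
|F(p)|\le K(1+|k|)^{-4}\exp\Big(-\frac{cR|k|}{1+|k|^2}\Big).
\]
For fixed $k_0>0$, the region $|k|\ge k_0$ contributes $O(R^{-3})$ to \eqref{shell}.

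For $|k|\le k_0$ with $k_0$ small, \eqref{waves} gives $\log F=\ii p\cdot r+O(|k|^2+R|k|^3)$. Thus
\[
|F-e^{\ii p\cdot r}|\le K(|k|^2+R|k|^3)\,e^{-cR|k|},
\]
which again contributes $O(R^{-3})$. Finally, for $n\cdot r>0$,
\[
\int\frac{d^2k}{(2\pi)^2}\,\frac{e^{\ii k\cdot r-|k|\,n\cdot r}}{2|k|}=\frac1{4\pi|r|},
\]
and the part $|k|\geq k_0$ of this integral is exponentially small.
\end{proof}

\section{Partition function}

For a cube $C$, let $\mathsf E_C$ denote the average over the probability measure $V_C|\phi_C|^2d^dp/(2\pi)^d$. Under it the $d$ numbers $p\cdot e_\alpha$ are independent, each with density $2/\pi(4+s^2)$. Define
\begin{equation}\label{kappa}
\log\kappa_C=\frac12\log\frac{2\pi\,4^d}{V_C}-\frac12\,\mathsf E_C\log(p^2+m^2).
\end{equation}
This depends only on $m$ and the shape of $C$.

Let $\mathcal C$ be the set of cubes with a corner in $\Lambda$, and put $n=|\mathcal C|$ and $b=n-|\Lambda|$. Each cell sits at the apex of exactly one orthant $O_C$, so $b$ counts the cubes of $\mathcal C$ whose apex cell is outside $\Lambda$. Hence $b\ge1$, and $b$ is at most the number of boundary cubes.

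\begin{theorem}\label{t4}
For $m>0$ and every finite non-empty $\Lambda$,
\[
\log Z_\Lambda=\sum_{C\in\mathcal C}\log\kappa_C+O(b\log n).
\]
The constant depends only on $m$ and the set of vectors $e_\alpha$.
\end{theorem}

\begin{proof}
Let $D(m)=\log Z_\Lambda-\sum_{\mathcal C}\log\kappa_C$. We compare $D(m)$ with its value at a large mass.

By Theorem \ref{t2}, in infinite volume $V_C\langle|\nabla_Cu|^2+m^2[u]_C^2\rangle=1$ for every cube. In finite volume these terms add up to $\langle2S\rangle_\Lambda=|\Lambda|$. The total deficit is $b$, and each variance has a non-negative deficit. Therefore
\[
\frac{dD}{d(m^2)}=\frac12\sum_{\mathcal C}V_C\Big(\langle[u]_C^2\rangle-\langle[u]_C^2\rangle_\Lambda\Big)\in\Big[0,\frac b{2m^2}\Big].
\]
With $M=n^2$ this gives $D(m)=D(M)+O(b\log n)$.

Regard $A$ as an $n\times|\Lambda|$ matrix of zeros and ones, and put $G=4^{-d}A^{t}\operatorname{diag}(V_C)A$. Lemma \ref{inv} gives $\|u\|\le n\|Au\|$. The matrix of the form $2S$ at mass $M$ therefore lies between $M^2G$ and $(M^2+O(n^2))G$. Also $\mathsf E_C\log(1+p^2/M^2)=O(1/M)$, because $\log(1+s^2/M^2)$ has average $2\log(1+2/M)$. It follows that
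\[
D(M)=-\frac12\log\det G+\frac12\sum_{\mathcal C}\log(4^{-d}V_C)+O(b\log n).
\]
By the Cauchy--Binet formula,
\[
\det G=e^{O(b)}\det(A^tA)\prod_{\mathcal C}4^{-d}V_C .
\]
It remains to show that $1\le\det(A^tA)\le n^b$.

The lower bound holds because the determinant is a positive integer. For the upper bound, Lemma \ref{inv} shows that $A\ZZ^\Lambda=\ZZ^n\cap A\RR^\Lambda$. Such a primitive sublattice has the same covolume as its orthogonal lattice $\ZZ^n\cap(A\RR^\Lambda)^\perp$, which has rank $b$.

By Lemma \ref{inv} again, $f\in\RR^{\mathcal C}$ lies in $A\RR^\Lambda$ exactly when $\sum_Cf_Cg_C$ vanishes outside $\Lambda$. So the vectors $(g_C(x))_{C\in\mathcal C}$ with $x\notin\Lambda$ span $(A\RR^\Lambda)^\perp$. Their entries are $0,\pm1$. By Hadamard's inequality the covolume $\det(A^tA)^{1/2}$ is at most $n^{b/2}$.
\end{proof}

Thus, whenever $b\log n=o(n)$, the free energy per cube is the average of $-\log\kappa_C$ over the cubes, whatever their arrangement.

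For $d=3$ the average in \eqref{kappa} reduces to an integral over the unit sphere. Put $\rho(x)=2\sum_a|e_a^*\cdot x|$, so that $\mathsf E_C\,e^{\ii p\cdot x}=e^{-\rho(x)}$. Then
\[
\mathsf E_C\frac1{p^2+m^2}=\int\frac{e^{-m|x|-\rho(x)}}{4\pi|x|}\,d^3x=\int_{S^2}\frac{d\nu}{4\pi}\,\frac1{(m+\rho(\nu))^2}.
\]
Multiply by $m$, integrate in $m$, and fix the constant at $m=\infty$. The result is
\begin{equation}\label{k3}
\log\kappa=\frac12\log\frac{128\pi}{V}-\int_{S^2}\frac{d\nu}{4\pi}\Big\{\log\big(m+\rho(\nu)\big)+\frac{\rho(\nu)}{m+\rho(\nu)}\Big\}.
\end{equation}

The octahedron $\{\rho\le1\}$ has volume $V/6$, so $\int_{S^2}\rho^{-3}d\nu=V/2$. Expanding \eqref{k3} at $m=0$ gives
\begin{equation}\label{sing}
\log\kappa=\log\kappa|_{m=0}-\frac{m^2}{8\pi}\int_{S^2}\frac{d\nu}{\rho^2}+\frac{V m^3}{12\pi}+O(m^4).
\end{equation}
In the temperature-like variable $m^2$ the singular term has exponent $3/2$, that is, $\alpha=1/2$. Its coefficient per unit volume is the same on every lattice. Together with Theorem \ref{t3}, this shows that the model is truly three-dimensional and is not a stack of planar ones.

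\section{Commuting family of layer-to-layer transfer matrices}

\subsection{Definition of the transfer matrix}

Let $d=3$ and $m>0$, and take the periodic cubic lattice with $L$ layers of size $M\times N$. We require $M$ and $N$ to be odd. This excludes the staggered modes, such as $(-1)^{x_1+x_2}f(x_3)$, on which the weights do not depend.

The layers are spanned by $e_1,e_2$, whose parallelogram has area $a$. The third vector $e_3$ has height $h>0$ above their plane, so that $V=ah$. The transfer matrix $T(e_3)$ is the integral operator on $L^2(\RR^{MN})$ whose kernel $T(u,u')$ is the product of the weights between two adjacent layers.

Let $w_k$ be the unitary Fourier coefficients of $u$, where $k\in\frac{2\pi}M\ZZ_M\times\frac{2\pi}N\ZZ_N$ and $|k_j|<\pi$. Let $q_k$ be the vector in the plane of $e_1,e_2$ with $q_k\cdot e_j=2\tan(k_j/2)$. Put
\[
c_k=\cos\frac{k_1}2\cos\frac{k_2}2,\qquad \omega_k=\sqrt{q_k^2+m^2},\qquad z_k=h\omega_k-\ii\,q_k\cdot e_3,\qquad \lambda_k=\frac{2-z_k}{2+z_k},
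\]
and
\[
\psi(u)=\exp\Big(-\frac a2\sum_kc_k^2\,\omega_k|w_k|^2\Big),\qquad
\Lambda_0=\prod_k\Big(\frac{8\pi h}{a\,c_k^2\,|2+z_k|^2}\Big)^{1/2}.
\]
Note that $|\lambda_k|<1$ and that $\psi$ does not depend on $e_3$.

\subsection{Commutativity and spectrum}

\begin{theorem}\label{t5}
For all $e_3,e_3'$ in the half-space $h>0$,
\[
[\,T(e_3),\,T(e_3')\,]=0 .
\]
The functions $\psi\;{:}\prod_kw_k^{n_k}{:}$, with $n_k\ge0$ and Wick ordering for the measure $\psi^2du$, form a common orthogonal eigenbasis. The eigenvalues are $\Lambda_0\prod_k\lambda_k^{n_k}$. The periodic partition function is
\begin{equation}\label{Zper}
Z=\Lambda_0^L\prod_k\big(1-\lambda_k^L\big)^{-1},
\end{equation}
and $Z^{1/LMN}$ tends to the value \eqref{k3} of $\kappa$ as $L,M,N\to\infty$.
\end{theorem}

\begin{proof}
Put $\mu_k=(w_k+w_k')/2$. Split the gradient into its components along and normal to the layer. By \eqref{mean},
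\begin{align*}
-\log T(u,u')&=\frac a2\sum_kc_k^2\Big\{h\omega_k^2|\mu_k|^2+\frac1h\big|w_k'-w_k-\ii\,q_k\cdot e_3\,\mu_k\big|^2\Big\}\\
&=\frac a2\sum_kc_k^2\Big\{\frac{|2+z_k|^2}{4h}\,|w_k'-\lambda_kw_k|^2-\omega_k\big(|w_k'|^2-|w_k|^2\big)\Big\}.
\end{align*}
Hence $T=\Lambda_0\,\psi\,\Gamma\,\psi^{-1}$, where $\Gamma$ is the Markov operator $w_k\mapsto\lambda_kw_k+\zeta_k$. The centred Gaussian noise $\zeta_k$ has variance
\[
\frac{4h}{a\,c_k^2\,|2+z_k|^2}=\frac{1-|\lambda_k|^2}{2a\,c_k^2\,\omega_k}.
\]
The variance of $w_k$ under $\psi^2du$ is $(2ac_k^2\omega_k)^{-1}$. So $\Gamma$ is the Mehler operator of this measure, and it multiplies ${:}\prod w_k^{n_k}{:}$ by $\prod\lambda_k^{n_k}$. These functions form an orthogonal basis independent of $e_3$. This proves the commutativity and gives the spectrum. Summing the $L$-th powers of the eigenvalues gives \eqref{Zper}.

For the limit, note that $1-|\lambda_k|^2\ge\mathrm{const}\cdot c_k$ and $2\le|2+z_k|\le\mathrm{const}/c_k$. The average of $\log^2c_k$ over $k$ is bounded. So the product in \eqref{Zper} does not affect the limit, and the Riemann sum $(MN)^{-1}\log\Lambda_0$ converges to the corresponding integral.

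In that integral $\log c_k$ has average $-2\log2$, and $q_k\cdot e_1$, $q_k\cdot e_2$ are distributed as under $\mathsf E_C$. For $p=q_k+(\text{normal component})$ and $s=p\cdot e_3$ we have
\[
h^2(p^2+m^2)=h^2\omega_k^2+(s-q_k\cdot e_3)^2 .
\]
By the Poisson formula, the logarithm of this expression has average $\log|2+z_k|^2$ over $s$. The limit is therefore \eqref{kappa}.
\end{proof}

\section{Conclusion}

The weights \eqref{W} are strictly positive and satisfy the $d$-simplex equation in every dimension. They define a $Z$-invariant model with free energy \eqref{kappa} and correlations \eqref{G}, on periodic and quasiperiodic lattices alike. In three dimensions its transfer matrices commute, and its critical point has the singularity \eqref{sing} and isotropic correlations. By \eqref{iso} and Lemma \ref{dense}, each of these lattice models is an exact expansion of the continuum free field in the basis $\phi_C$.

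It remains open whether an interacting positive solution with a thermodynamic limit exists. The proposition of Sect.~2.3 shows that one with finitely many states cannot have the pattern of weights of \cite{MBS}.

\end{document}
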